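\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bH}{\mathbf H}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\val}{val}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Super-rigid skeleta]{Super-rigidity of certain skeleta using spectral invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tonkonog and Varolgunes proved that the skeleton of the complement of a Giroux divisor in a Calabi-Yau symplectic manifold is $SH$-full. We give a short proof of their theorem. We first show that the skeleton is superheavy, by following one spectral invariant along the Liouville flow. We then show that, for a compact set disjoint from the skeleton, the continuation maps defining relative symplectic cohomology are homotopic to contractions, so that a geometric series finishes the proof. Neither the contact Fukaya trick nor an algebra structure on relative symplectic cohomology is needed.
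\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $(M^{2n},\omega)$ be a closed connected symplectic manifold. A compact set $K\subset M$ is \emph{stably displaceable} if some Hamiltonian diffeomorphism of $M\times T^*S^1$ moves $K\times S^1$ off itself. It is \emph{strongly non-displaceable} from $S\subset M$ if $\phi(K)$ meets $S$ for every symplectomorphism $\phi$.

Tonkonog and Varolgunes \cite{TV} found a class of skeleta in Calabi-Yau manifolds that are rigid in both respects. Their main result is a vanishing theorem for relative symplectic cohomology, restated as Theorem~\ref{thm:main} below. Its proof rests on two constructions. One compares Floer moduli spaces under a non-symplectic diffeomorphism (the contact Fukaya trick). The other puts a unital product on the cohomology of completed telescopes.

We replace the first by a one-variable estimate and the second by a single chain homotopy for each continuation map. This introduction states the two resulting propositions and deduces the theorem from them.

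Except in Section~\ref{ss:giroux}, where discreteness is derived from the divisor, we make the standing assumption
\begin{equation}\label{eq:standing}
c_1(M)=0\quad\text{and}\quad \omega(\pi_2(M))\subset\bR\text{ is discrete.}
\end{equation}

\subsection{Fullness and superheaviness}
Let $\Lambda$ be the Novikov field of series $\sum a_iT^{\omega_i}$ with $a_i\in\bQ$ and real $\omega_i\to+\infty$. Write $SH_M(S,\Lambda)$ for the relative symplectic cohomology of a compact set $S$ \cite{Va}. Write $c(H)$ for the cohomological spectral invariant of the unit. Both are recalled in Section~\ref{sec:floer}. For $H\in C^\infty(M)$ put $\mu(H)=\lim_{k\to\infty}c(kH)/k$.

\begin{defin}[\cite{TV,EP}]
A compact set $K$ is \textbf{$SH$-full} if $SH_M(S,\Lambda)=0$ for all compact $S\subset M\setminus K$. It is \textbf{heavy} if $\mu(H)\le\max_KH$ for all $H$, and \textbf{superheavy} if $\mu(H)\ge\min_KH$ for all $H$.
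\end{defin}

The last two notions depend on a ground field, which for us is $\bQ$ or $\bZ/2$. We use the following facts over both.\footnote{The ground fields in \cite{EP} are $\bC$ and $\bZ/2$. The number $c(H)$ is the same over $\bQ$ and $\bC$: apply a $\bQ$-linear projection $\bC\to\bQ$ to the coefficients of a cocycle. The homological invariant of \cite{EP} is $c([M],H)=-c(-H)$, which accounts for the direction of our inequalities.}

\begin{thm}[Entov-Polterovich {\cite[Theorems 1.4 and 1.8]{EP}}]\label{thm:EP}\leavevmode
\begin{enumerate}
\item A superheavy set is stably non-displaceable and meets every heavy set.
\item If $W$ is compact and $\overline{M\setminus W}$ is stably displaceable, then $W$ is superheavy.
\end{enumerate}
\end{thm}

Item (2) is the theorem on stable stems, applied to a smooth function with zero set $W$. Our first proposition passes from spectral invariants to relative symplectic cohomology.

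\begin{prop}\label{prop:vanishing}
Work over $\bQ$. If $S$ is the zero set of a smooth function $f\ge0$ with $c(f)>7$, then $SH_M(S,\Lambda)=0$. In particular, superheavy sets are $SH$-full.
\end{prop}

\begin{rem}
The last assertion was proved for all closed $M$ by Mak, Sun and Varolgunes \cite[Theorem 1.7(C)]{MSV}, and its converse by Alizadeh and Deshmukh \cite{AD}. We owe to \cite{MSV} the idea that a representative of the unit with positive valuation forces vanishing. The proof there relies on the chain level product on relative cochains constructed in \cite{AGV}. Ours multiplies only in the Floer complexes of individual Hamiltonians, and needs no compatibility between the stages of the telescope. Contracting a completed telescope by a geometric series is a familiar step; see for example \cite{AGV2}.
\end{rem}

\subsection{Index bounded Liouville domains}
A \emph{Liouville subdomain} is a compact codimension zero submanifold $W\subset M$ with a primitive $\lambda$ of $\omega|_W$ whose Liouville vector field points outwards along $\partial W$. If $\psi^t$ is the Liouville flow, the \emph{skeleton} of $W$ is $\bigcap_{t\le0}\psi^t(W)$.

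\begin{defin}[\cite{TV}]
$W$ is \textbf{index bounded} if the closed Reeb orbits of $\partial W$ are contractible in $M$, and those of any given Conley-Zehnder index have bounded periods.
\end{defin}

Indices are computed with capping disks in $M$. The Conley-Zehnder index and the mean index $\Delta$ differ by at most $n$. Hence there is a constant $C>0$ such that
\begin{equation}\label{eq:IB}
\text{every closed Reeb orbit with }|\Delta|\le2n\text{ has period at most }C.
\end{equation}
This is the only bound we use, and we do not need the orbits to be non-degenerate.

\begin{prop}\label{prop:skeleton}
If an index bounded Liouville subdomain is superheavy, over $\bQ$ or $\bZ/2$, then so is its skeleton.
\end{prop}

\begin{rem}
Rescaling a Hamiltonian by the Liouville flow is the symplectic contraction principle; see \cite{Po,HLS}. Controlling a spectral invariant along a deformation through the indices of the orbits is also a known device; see \cite{Is,Ta}. In our situation the boundary is not incompressible and $M$ need not be aspherical, so the invariant does not simply rescale. What survives is a bound on its derivative, and this suffices after homogenization.
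\end{rem}

\subsection{Giroux divisors}\label{ss:giroux}
A \emph{Giroux divisor} is a symplectic crossings divisor $D=\bigcup D_i$ such that $\sum w_i[D_i]=a\cdot PD[\omega]$ for some positive integers $w_i$ and some real $a>0$. Following \cite[Definition 1.22]{TV}, a \emph{skeleton of $M\setminus D$} is the skeleton of an index bounded Liouville subdomain $W\subset M\setminus D$ with $\overline{M\setminus W}$ stably displaceable. That such $W$ exist is a separate result \cite[Proposition 1.20]{TV}, which is not needed here.

\begin{thm}[{\cite[Theorem 1.24]{TV}}]\label{thm:main}
Let $c_1(M)=0$, let $D\subset M$ be a Giroux divisor, and let $K$ be a skeleton of $M\setminus D$. Then $K$ is $SH$-full. It is also superheavy over $\bQ$ and over $\bZ/2$.
\end{thm}

\begin{proof}
The class $a[\omega]$ takes integer values on spheres, so \eqref{eq:standing} holds. The domain $W$ defining $K$ is superheavy by Theorem~\ref{thm:EP}(2). Hence $K$ is superheavy by Proposition~\ref{prop:skeleton}, and $SH$-full by Proposition~\ref{prop:vanishing}.
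\end{proof}

A closed Lagrangian $L$ is \emph{tautologically unobstructed} if it bounds no non-constant $J_L$-holomorphic disk for some compatible $J_L$.\footnote{We include stable disks here, that is, disks carrying sphere bubbles. They must be absent for the Floer theory of $L$ to be defined without correction terms, as it is in \cite{TV}. This convention plays no role in Theorem~\ref{thm:main}.}

\begin{cor}[{\cite[Corollary 1.25]{TV}}]\label{cor:main}
The set $K$ of Theorem~\ref{thm:main} is stably non-displaceable. It is strongly non-displaceable from every tautologically unobstructed Lagrangian $L$.
\end{cor}

\begin{proof}
Work over $\bZ/2$. For a symplectomorphism $\phi$, the Lagrangian $\phi^{-1}(L)$ is tautologically unobstructed, hence heavy by Lemma~\ref{lem:lag}. Now apply Theorem~\ref{thm:EP}(1).
\end{proof}

No orientation or Pin structure on $L$ is required.

\begin{rem}
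The superheaviness of $K$ is not new. It is deduced from the theorem of Tonkonog and Varolgunes in \cite{MSV}, and it follows in the same way from \cite[Corollary 1.3]{AD}. We argue in the opposite direction. For the aspherical and monotone settings, see \cite{Su} and \cite{BSV} respectively.

Tonkonog and Varolgunes suggested that the methods of Ishikawa \cite{Is} should give Corollary~\ref{cor:main}, after index computations along the divisor. Starting from Theorem~\ref{thm:EP}(2) makes such computations unnecessary.
\end{rem}

\begin{rem}
We take as known the classical Hamiltonian Floer theory of Calabi-Yau manifolds, the independence of $SH_M$ of auxiliary choices, and Theorem~\ref{thm:EP}. The last of these plays the part that the vanishing of $SH_M$ on stably displaceable sets plays in \cite{TV}. No result of \cite{TV}, \cite{MSV} or \cite{AD} is used.
\end{rem}

\subsection*{Structure of the paper}
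Section~\ref{sec:floer} fixes notation and lists standard facts. Section~\ref{sec:alg} contains one algebraic lemma. Propositions~\ref{prop:skeleton} and~\ref{prop:vanishing} are proved in Sections~\ref{sec:contraction} and~\ref{sec:product}. Section~\ref{sec:lag} is needed only for Corollary~\ref{cor:main}.

\subsection*{Convention}
Differentials raise degree, inputs lie at $s\to-\infty$, and $\omega(X_H,\cdot)=dH$.

\section{Floer theoretic invariants}\label{sec:floer}

\subsection{Floer complexes and energy}
For non-degenerate $H\colon S^1\times M\to\bR$, let $CF(H)$ be the $\Lambda$-vector space spanned by all $1$-periodic orbits, graded using a trivialization of the canonical bundle. The valuation $\val(x)$ of an element is the least exponent of $T$ in its coefficients.

Let $\Sigma$ be a Riemann surface with cylindrical ends. A \emph{Floer datum} is a $C^\infty(M)$-valued one-form $\bH$ on $\Sigma$ that equals $H\,dt$ far out on each end, for a non-degenerate $H$ attached to that end. We also choose domain dependent compatible almost complex structures, and omit them from the notation. Solutions of $(du-X_{\bH})^{0,1}=0$ are counted with weight $T^{E_{top}(u)}$, where
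$$
E_{top}(u)=\int u^*\omega+\int H_{out}(\gamma_{out})\,dt-\sum_{\text{inputs}}\int H_{in}(\gamma_{in})\,dt .
$$

All our data are locally of the form $G\alpha$, with $G$ a function on $\Sigma\times M$ and $\alpha$ a one-form on $\Sigma$. The curvature then has no Poisson bracket term, and the energy identity \cite[Section 8.1]{MS} reads
$$
E_{top}(u)=\tfrac12\int_\Sigma|du-X_{\bH}|^2+\int_\Sigma(d_\Sigma\bH)(u).
$$
Consequently $E_{top}(u)\ge-\delta(\bH)$, where
$$
\delta(\bH)=\int_\Sigma\max_{x\in M}\big(d_\Sigma\bH(x)\big)^-
$$
and the superscript denotes the negative part of a two-form. The function $\delta$ is convex, and it is additive under gluing.

Because $c_1(M)=0$, the classical transversality, compactness and gluing theorems apply \cite{HS,PSS,MS}. Rigid solutions define chain maps. A path of data, possibly starting at a broken datum, defines a chain homotopy. Regularity may require small compactly supported perturbations, which we take small enough to change the energy bound by at most $1$. Thus:
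\begin{equation}\label{eq:loss}
\begin{gathered}
\text{a map or homotopy defined by data with }\delta\le a\\
\text{lowers valuations by at most }a+1.
\end{gathered}
\end{equation}

\subsection{Reminder on relative symplectic cohomology}\label{ss:sh}
Let $S$ be compact. Choose non-degenerate Hamiltonians $H_1\le H_2\le\cdots$ that are negative on $S$, and converge pointwise to $0$ on $S$ and to $+\infty$ elsewhere. Put $C_i=CF(H_i)$. Monotone homotopies give continuation maps $\kappa_i\colon C_i\to C_{i+1}$. Neither these maps nor the differentials lower valuations.

Let $B$ be the degreewise completion of $\bigoplus C_i$. An element of $B$ of a given degree is a sequence of elements $x_i\in C_i$ of that degree with $\val(x_i)\to+\infty$. The $\kappa_i$ define a chain map $\kappa\colon B\to B$. The completed telescope over $\Lambda$ is the cone of $\mathrm{id}+\kappa$, and
$$
SH_M(S,\Lambda)=H^*\big(\mathrm{Cone}(\mathrm{id}+\kappa\colon B\to B)\big).
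$$
This is independent of the choices \cite[Section 3.3]{Va}. It equals the group defined over the Novikov ring, tensored with $\Lambda$, because $\Lambda$ is flat over that ring.

\subsection{Reminder on spectral invariants}
The action of a capped orbit is $\cA_H(\gamma,w)=\int H(\gamma)\,dt+\int w^*\omega$. For non-degenerate $H$, consider the cocycles that represent the PSS image of the unit in the usual Floer complex of capped orbits. Then $c(H)$ is the supremum, over these cocycles, of the least action occurring in the cocycle.

Any Floer datum on the plane $\bC$ with output $H$ defines a cocycle $e\in CF^0(H)$. The chain map $(\gamma,w)\mapsto T^{\cA_H(\gamma,w)}\gamma$ takes the PSS image of the unit to $[e]$. This gives the first of the following standard properties; see \cite{Oh1,Oh2,MS}.

\begin{enumerate}
\item[(S1)] If $H$ is non-degenerate and $c(H)>a$, then $e=z+dy$ for some $z\in CF^0(H)$ and $y\in CF^{-1}(H)$ with $\val(z)>a$.
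\item[(S2)] $\min(H-G)\le c(H)-c(G)\le\max(H-G)$. So $c$ extends continuously to all Hamiltonians, $\mu$ is monotone, and $\mu(aH+a')=a\mu(H)+a'$ for constants $a>0$ and $a'$.
\item[(S3)] For any $H$, the actions of the capped orbits form a set of measure zero.
\item[(S4)] For any $H$, the number $c(H)$ is the action of a capped orbit with $|\Delta|\le2n$.
\end{enumerate}

We recall why (S4) holds; compare the carriers of \cite{GG}. For non-degenerate $H$, the number $c(H)$ is the action of a generator of degree $0$, whose Conley-Zehnder index has absolute value $n$. In general, approximate $H$ by non-degenerate Hamiltonians and let $\gamma$ be a limit of the corresponding orbits. The mean index is continuous and independent of the capping, so $|\Delta(\gamma)|\le2n$. By \eqref{eq:standing} the actions of the cappings of $\gamma$ form a closed set, which therefore contains $c(H)$.

\section{Chain-level algebra}\label{sec:alg}

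We keep the notation of Section~\ref{ss:sh}.

\begin{lem}\label{lem:geometric}
Suppose there are chain maps $\nu_i\colon C_i\to C_{i+1}$, maps $g_i\colon C_i\to C_{i+1}$ of degree $-1$, and a constant $a$ independent of $i$, such that
$$
\kappa_i-\nu_i=dg_i+g_id,\qquad \val(\nu_ix)\ge\val(x)+1,\qquad \val(g_ix)\ge\val(x)-a .
$$
Then $SH_M(S,\Lambda)=0$.
\end{lem}

\begin{proof}
The bounds are uniform, so the $\nu_i$ and $g_i$ define maps $\nu,g\colon B\to B$ with $\kappa-\nu=dg+gd$. The series $\sum_{j\ge0}(-\nu)^j$ converges on $B$ and inverts $\mathrm{id}+\nu$. Thus $\mathrm{id}+\kappa$ is homotopic to an isomorphism, and its cone is acyclic.
\end{proof}

\section{Contracting to the skeleton}\label{sec:contraction}

Let $(W,\lambda)$ be index bounded, with skeleton $K$, and let $C$ be as in \eqref{eq:IB}. Extend $\lambda$ to a primitive of $\omega$ near $W$. For some $b>1$, the Liouville flow then gives a larger subdomain $W_b$ with
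$$
W_b\setminus K=\partial W\times(0,b],\qquad \lambda=r\cdot\lambda|_{\partial W},
$$
where $r\in(0,b]$ is the second coordinate. Set $r=0$ on $K$ and $W_a=\{r\le a\}$. Then $W_1=W$, and the compact sets $W_a$ decrease to $K$ as $a\to0$.

Fix a smooth non-increasing function $h\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and vanishes near $[b,\infty)$. For $\sigma\in(0,1]$ define a smooth function on $M$ by
$$
F_\sigma=\sigma\,h(r/\sigma)\ \text{ on }W_b,\qquad F_\sigma=0\ \text{ elsewhere.}
$$

\begin{lem}\label{lem:slope}
For all $k>0$ and $\sigma\in(0,1]$,
$$
c(kF_\sigma)\ge c(kF_1)-(1-\sigma)(k+bC).
$$
\end{lem}

\begin{proof}
Put $\varphi(\sigma)=c(kF_\sigma)$. This function is Lipschitz by (S2), since $\partial_\sigma F_\sigma$ is bounded. It is enough to show that $\varphi'\le k+bC$ almost everywhere.

Let $\Pi$ be the set of numbers $\int w^*\omega-\int_{\partial w}\lambda$, where $w$ is a disk in $M$ with boundary in $W_b$. Such a number depends only on the class of $w$ in $H_2(M,W_b;\bZ)$, so $\Pi$ is countable. It contains $\omega(\pi_2(M))$.

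On the level $r=\sigma\tau$, the Hamiltonian vector field of $kF_\sigma$ is $-kh'(\tau)$ times the Reeb field. A $1$-periodic orbit on this level is therefore constant, or is a closed Reeb orbit of period $-kh'(\tau)$. In both cases its action, for any capping, lies in
\begin{equation}\label{eq:action}
\sigma\cdot k\big(h(\tau)-\tau h'(\tau)\big)+\Pi .
\end{equation}
The same formula covers the constant orbits on $K$, with $\tau=0$, and those outside $W_{\sigma b}$, with $\tau=b$. Along a non-constant orbit, the linearized flow is the linearized Reeb flow on the contact distribution plus a shear in the Liouville and Reeb directions. A shear has mean index zero, so the orbit has the same mean index as the Reeb orbit.

Now let $A$ be the set of numbers $k(h(\tau)-\tau h'(\tau))$, where $\tau\in[0,b]$ is such that $-kh'(\tau)$ is zero or a Reeb period not exceeding $C$. Then
$$
A\subset[0,k+bC].
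$$
By \eqref{eq:action} with $\sigma=1$, every element of $A$ differs from an action of $kF_1$ by an element of $\Pi$. So $A$ has measure zero, by (S3). Finally, (S4), \eqref{eq:IB} and \eqref{eq:action} give
$$
\varphi(\sigma)\in\sigma A+\Pi\qquad\text{for every }\sigma\in(0,1].
$$

For $p\in\Pi$ put $\varphi_p(\sigma)=(\varphi(\sigma)-p)/\sigma$. We have just shown that the countably many sets $\varphi_p^{-1}(A)$ cover $(0,1]$. By the area formula, a locally Lipschitz function has zero derivative almost everywhere on the preimage of a null set. Hence, at almost every point of $\varphi_p^{-1}(A)$,
$$
\varphi'=\varphi_p+\sigma\varphi_p'=\varphi_p\in A .
$$
Thus $\varphi'\le k+bC$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:skeleton}]
Since $W$ is superheavy and $F_1=1$ on $W$, we have $\mu(F_1)\ge1$. Divide the inequality of Lemma~\ref{lem:slope} by $k$ and let $k\to\infty$. The term containing $C$ disappears, and we get
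$$
\mu(F_\sigma)\ge1-(1-\sigma)=\sigma .
$$
Let $H\in C^\infty(M)$ and $m<\min_KH$. Choose $\sigma$ so small that $H\ge m$ on $W_{\sigma b}$. The function $F_\sigma-\sigma$ is non-positive, and it equals $-\sigma$ outside $W_{\sigma b}$. So $H\ge m+N(F_\sigma-\sigma)$ for large $N$. By (S2), $\mu(H)\ge m$.
\end{proof}

\section{Continuation maps as products}\label{sec:product}

Let $f\ge0$ be a smooth function with zero set $S$. Choose functions
$$
q_i\colon S^1\times M\to\Big(-\frac1i,-\frac1{i+1}\Big),\qquad i\ge1,
$$
such that $H_i=if+q_i$ is non-degenerate. These Hamiltonians satisfy the conditions of Section~\ref{ss:sh}, and we use them to define $C_i$ and $\kappa_i$.

The next lemma is the usual unit axiom for the pair-of-pants product, with a bound on the loss of valuation. We use data of the form $f\beta$ with $d\beta\ge0$, as in \cite{Ri} and \cite[Section 5]{TV}. Unlike \cite{TV}, we allow negative energies.

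\begin{lem}\label{lem:product}
There are a cocycle $e\in C_1$ as in \textup{(S1)}, chain maps $m_i\colon C_1\otimes C_i\to C_{i+1}$, and maps $\eta_i\colon C_i\to C_{i+1}$ of degree $-1$, such that
$$
\kappa_i-m_i(e\otimes\cdot\,)=d\eta_i+\eta_id .
$$
Each $m_i$ and each $\eta_i$ lowers valuations by at most $5$.
\end{lem}

\begin{proof}
Suppose that the ends of a surface carry positive integer weights. Let $\beta$ be a one-form with $d\beta\ge0$ that equals $j\,dt$ on each end of weight $j$. Consider the datum
$$
\bH_\beta=f\beta+\sum_{\text{ends}}\rho(s)\,q_j\,dt .
$$
Here $\rho$ is a monotone cutoff function on the given end, equal to $0$ near its boundary and to $1$ near infinity. Far out on an end of weight $j$, this datum is $H_j\,dt$. We have $f\,d\beta\ge0$, $|q_j|<1$ and $\int|\rho'|\,ds=1$. So $\delta(\bH_\beta)$ is at most the number of cutoffs.

Fix a non-decreasing function $\chi(s)$, equal to $0$ for $s\le-1$ and to $1$ for $s\ge1$. On the plane, with coordinate $\exp(2\pi(s+\sqrt{-1}\,t))$, take $\beta=\chi(s)\,dt$. This defines $e$, independently of $i$.

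Let $Z=\bR\times S^1$, with ends $|s|\ge1$, and let $P=Z\setminus\{(0,0)\}$. Use a small round disk about $(0,0)$ as the third end of $P$. Give the inputs at $(0,0)$ and at $-\infty$ the weights $1$ and $i$, and give the output the weight $i+1$. Since the weights add up, there is a closed form $\beta$ on $P$ with these weights. The datum $\bH_\beta$ defines $m_i$, and has $\delta\le3$.

Gluing the plane to the end at $(0,0)$ fills in the puncture. The result is the cylinder $Z$, with its original complex structure and ends. For every large gluing length, the glued datum has $\delta\le4$ and has the form
$$
\bH_{\beta'}+Q .
$$
Here $\beta'$ is a form on $Z$ with $d\beta'\ge0$ and weights $i$ and $i+1$. The term $Q$ is the cut off copy of $q_1\,dt$ in the neck. Starting from the broken datum, decrease the gluing length to a fixed finite value. Then follow three linear paths:
\begin{enumerate}
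\item scale $Q$ to zero;
\item move $\beta'$ to $(i+\chi(s))\,dt$, which agrees with $\beta'$ on the ends;
\item move the resulting datum to the monotone homotopy defining $\kappa_i$.
\end{enumerate}
Along the first two paths, the datum is a multiple of $dt$ on the ends and on the neck, and is $f$ times a one-form elsewhere. Along the third, it is a multiple of $dt$ everywhere. So all these data are locally of the form $G\alpha$. At the successive endpoints, $\delta$ is at most $4$, $2$, $2$ and $0$. By convexity, $\delta\le4$ throughout.

The whole path defines the homotopy $\eta_i$. The bounds follow from \eqref{eq:loss}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:vanishing}]
Suppose $c(f)>7$. Then $c(H_1)>6$ by (S2). By (S1) we can write $e=z+dy$, where $z$ is a cocycle with $\val(z)>6$. Put
$$
\nu_i=m_i(z\otimes\cdot\,),\qquad g_i=\eta_i+m_i(y\otimes\cdot\,).
$$
Since $y$ has degree $-1$, we have $m_i(dy\otimes x)=d\,m_i(y\otimes x)+m_i(y\otimes dx)$. Lemma~\ref{lem:product} therefore gives
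$$
\kappa_i-\nu_i=dg_i+g_id .
$$
The chain map $\nu_i$ raises valuations by at least $6-5=1$. The map $g_i$ lowers them by at most $5+\max(0,-\val(y))$, which does not depend on $i$. By Lemma~\ref{lem:geometric}, $SH_M(S,\Lambda)=0$.

Now let $K$ be superheavy, and let $S\subset M\setminus K$ be compact. Choose a smooth $f\ge0$ with zero set $S$. Then $\mu(f)\ge\min_Kf>0$, so $c(kf)>7$ for large $k$. Apply the first part to $kf$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Lagrangian submanifolds}\label{sec:lag}

The following is the argument of Albers \cite{Al}; see also \cite{EP}, and \cite[Theorem 1.6]{FOOO} for a far more general statement. In this section $\Lambda$ has coefficients in $\bZ/2$.

\begin{lem}\label{lem:lag}
A tautologically unobstructed Lagrangian $L$ is heavy over $\bZ/2$.
\end{lem}

\begin{proof}
Fix $x_0\in L$ and a non-degenerate $H$. Consider solutions $u\colon(-\infty,0]\times S^1\to M$ of the Floer equation for $H$ with
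$$
u(\{0\}\times S^1)\subset L,\qquad u(0,0)=x_0 .
$$
We use a generic domain dependent almost complex structure that equals $J_L$ along the boundary. If $u$ has input $\gamma$, give it the weight $T^{E(u)}$, where
$$
E(u)=\int u^*\omega-\int H(\gamma)\,dt=\int|\partial_su|^2-\int H_t(u(0,t))\,dt\ \ge\ -\max_{S^1\times L}H .
$$
Nothing bubbles at the boundary. So the count of rigid solutions is a linear map $\ell\colon CF(H)\to\Lambda$ that vanishes on coboundaries.

Glue in the plane defining $e$. Then deform the Hamiltonian term to zero and the almost complex structure to $J_L$. This shows that $\ell(e)$ counts the $J_L$-holomorphic disks $u$ with $u(1)=x_0$, with weights $T^{\omega(u)}$. Only the constant disk exists, and it is regular. Hence $\ell(e)=1$.

For $a<c(H)$, take $z$ as in (S1). Then
$$
0=\val\ell(z)>a-\max_{S^1\times L}H .
$$
So $c(H)\le\max_{S^1\times L}H$. By (S2) this holds for all $H$. Applying it to the multiples of an autonomous $H$ gives $\mu(H)\le\max_LH$.
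\end{proof}

\begin{thebibliography}{99}

\bibitem{AGV} M.~Abouzaid, Y.~Groman and U.~Varolgunes, \emph{Framed $E_2$ structures in Floer theory}, Adv. Math. 450 (2024).

\bibitem{AGV2} M.~Abouzaid, Y.~Groman and U.~Varolgunes, \emph{Fukaya category with supports}, arXiv:2609.35565.

\bibitem{Al} P.~Albers, \emph{On the extrinsic topology of Lagrangian submanifolds}, Int. Math. Res. Not. 2005, no.~38, 2341--2371.

\bibitem{AD} H.~Alizadeh and Y.~Deshmukh, \emph{Relative symplectic cohomology and spectral capacity}, arXiv:2612.42663.

\bibitem{BSV} M.~S.~Borman, N.~Sheridan and U.~Varolgunes, \emph{Quantum cohomology as a deformation of symplectic cohomology}, J. Fixed Point Theory Appl. 24 (2022).

\bibitem{EP} M.~Entov and L.~Polterovich, \emph{Rigid subsets of symplectic manifolds}, Compos. Math. 145 (2009), 773--826.

\bibitem{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, \emph{Spectral invariants with bulk, quasi-morphisms and Lagrangian Floer theory}, Mem. Amer. Math. Soc. 260 (2019).

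\bibitem{GG} V.~Ginzburg and B.~G\"urel, \emph{Hamiltonian pseudo-rotations of projective spaces}, Invent. Math. 214 (2018), 1081--1130.

\bibitem{HS} H.~Hofer and D.~Salamon, \emph{Floer homology and Novikov rings}, in The Floer memorial volume, Birkh\"auser, 1995, 483--524.

\bibitem{HLS} V.~Humili\`ere, F.~Le~Roux and S.~Seyfaddini, \emph{Towards a dynamical interpretation of Hamiltonian spectral invariants on surfaces}, Geom. Topol. 20 (2016), 2253--2334.

\bibitem{Is} S.~Ishikawa, \emph{Spectral invariants of distance functions}, J. Topol. Anal. 8 (2016), 655--676.

\bibitem{MSV} C.~Y.~Mak, Y.~Sun and U.~Varolgunes, \emph{A characterization of heaviness in terms of relative symplectic cohomology}, J. Topol. 17 (2024); arXiv:2301.12625.

\bibitem{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, second edition, Amer. Math. Soc., 2012.

\bibitem{Oh1} Y.-G.~Oh, \emph{Chain level Floer theory and Hofer's geometry of the Hamiltonian diffeomorphism group}, Asian J. Math. 6 (2002), 579--624.

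\bibitem{Oh2} Y.-G.~Oh, \emph{Construction of spectral invariants of Hamiltonian paths on closed symplectic manifolds}, in The breadth of symplectic and Poisson geometry, Birkh\"auser, 2005, 525--570.

\bibitem{PSS} S.~Piunikhin, D.~Salamon and M.~Schwarz, \emph{Symplectic Floer-Donaldson theory and quantum cohomology}, in Contact and symplectic geometry, Cambridge Univ. Press, 1996, 171--200.

\bibitem{Po} L.~Polterovich, \emph{Symplectic geometry of quantum noise}, Comm. Math. Phys. 327 (2014), 481--519.

\bibitem{Ri} A.~Ritter, \emph{Topological quantum field theory structure on symplectic cohomology}, J. Topol. 6 (2013), 391--489.

\bibitem{Su} Y.~Sun, \emph{Heavy sets and index bounded relative symplectic cohomology}, arXiv:2206.00066.

\bibitem{Ta} S.~Tanny, \emph{A max inequality for spectral invariants of disjointly supported Hamiltonians}, arXiv:2102.07487.

\bibitem{TV} D.~Tonkonog and U.~Varolgunes, \emph{Super-rigidity of certain skeleta using relative symplectic cohomology}, J. Topol. Anal. 15 (2023); arXiv:2003.07486.

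\bibitem{Va} U.~Varolgunes, \emph{Mayer-Vietoris property for relative symplectic cohomology}, Geom. Topol. 25 (2021), 547--642.

\end{thebibliography}

\end{document}
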